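\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ka}{\kappa}
\newcommand{\ph}{\varphi}
\newcommand{\ep}{\varepsilon}
\newcommand{\qlm}{Q_{\lambda,\mu}}
\newcommand{\cl}{\mathrm{cl}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{remark}{\par\smallskip\noindent\textbf{Remark.}\ }{\par\smallskip}
\newenvironment{example}{\par\smallskip\noindent\textbf{Example.}\ }{\par\smallskip}
\newenvironment{definition}{\par\smallskip\noindent\textbf{Definition.}\ }{\par\smallskip}
\newenvironment{notation}{\par\smallskip\noindent\textbf{Notation.}\ }{\par\smallskip}
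\newenvironment{proof}[1][Proof]{\par\smallskip\noindent\textit{#1: }}{\hfill$\Box$\par\smallskip}

\begin{document}
\begin{center}
{\Large\bf A basis for the full Homfly skein of the annulus\\[3pt] over any field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Hadji and Morton diagonalised the two meridian maps of the full Homfly skein
$\CC$ of the annulus by a basis of determinants $\qlm$, under the hypothesis
that every $s^k-s^{-k}$ is invertible.

Here we remove this hypothesis. Over any field, and for all parameters $v,s$
apart from the trivial case $s^2=1$, we give a determinantal basis of $\CC$,
the action of both meridian maps on it, and their Jordan form. When $s^2$ has
finite order $e>1$ the maps are not diagonalisable. Their eigenvalues are
determined by $e$-cores, and their Jordan blocks by an explicit infinite
product, which in characteristic $\ell$ involves the size of the field
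$\F_\ell(s^2)$. We also show that at a complex root of unity the
$(1,1)$-tangle invariant of a knot decorated by $\qlm$ is the invariant for
the pair of cores, multiplied by a power of the Homfly polynomial at $z=0$,
with $v^e$ in place of $v$.
\end{abstract}

\section*{Introduction}

Satellite invariants derived from the Homfly polynomial are indexed by the
Homfly skein $\CC$ of the annulus. Turaev \cite{Turaev} proved that $\CC$ is a
polynomial algebra, and for this only $z=s-s^{-1}$ has to be inverted. The
most useful basis of $\CC$ needs many more denominators. It consists of
eigenvectors of the meridian maps $\ph$ and $\bar\ph$, which encircle a
diagram by an oriented loop. Kawagoe \cite{Kawagoe} and Lukac \cite{Lukac}
wrote these eigenvectors as Jacobi--Trudi determinants in the case of closed
braids, and Hadji and Morton \cite{HM} found determinants $\qlm$, indexed by
pairs of partitions, for the whole skein. Morton and Samuelson \cite{MS} later
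calculated the action of the entire skein algebra of the torus on this basis.

In all of this work every $s^k-s^{-k}$ is inverted. If $q=s^2$ is a root of
unity of order $e>1$ then the entries $h_n$ of the determinants have poles for
$n\ge e$, and the basis cannot be specialised. Our purpose is to describe the
meridian maps with no restriction on the parameters or on the field.

The method is to split the generating series of Turaev's generators into two
factors. The first factor has coefficients $g_m$ which the meridian maps treat
as scalars. The second gives a replacement for the sequence $h_n$. With these
new entries the determinants $\qlm$ satisfy the eigenvalue equation of
\cite{HM}, corrected by one term for each rim hook of $\la$ or $\mu$ whose
length is divisible by $e$ (theorem \ref{action}). When $q$ has infinite order
there are no corrections, and we recover the theorem of \cite{HM}. In general
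we obtain a basis of $\CC$, still indexed by pairs of partitions (theorem
\ref{basis}), and from it the Jordan form of both maps (theorem \ref{jordan}).

In characteristic $0$ our determinants with $\mu=\emptyset$ are the reduced
Schur functions of Ariki, Nakajima and Yamada \cite{ANY}, and we follow their
rule for selecting a linearly independent family. Mixed determinants of this
shape go back to Koike \cite{Koike}. The partial fraction argument in section
\ref{sec2} is modelled on the standard one for Macdonald's difference operator
\cite[VI.3]{Macdonald}.

Roots of unity have also been studied through the knot invariants
$K_{\la,\mu}$ given by decorating a knot with $\qlm$. For $\mu=\emptyset$
Kononov and Morozov \cite{KM1} conjectured that adding a rim hook of length
$e$ to $\la$ multiplies the invariant by a fixed factor, and that this factor
is the Homfly polynomial at $z=0$ with $v^e$ in place of $v$. They have
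recently proved the first statement and checked the second in examples
\cite{KM2}. Theorem \ref{knots} gives both, for all pairs $(\la,\mu)$. The
factorisation is an extension of their argument. The value of the factor
amounts to a congruence for power sum satellites, of the type occurring in the
Hecke lifting conjecture \cite{CLPZ}, so it may also be obtainable from the
recent work of Liu, Peng and Zhu \cite{LPZ}. The proof given here is a direct
one, by a skein relation.

Section \ref{sec1} sets up a formula for $\ph$ which is free of the unwanted
denominators, and defines $g_m$ and $h_n$. Section \ref{sec2} contains the
calculations with determinants. In section \ref{sec3} we construct the basis,
find the Jordan form and treat the knot invariants.

\section{The skeins of the annulus}\label{sec1}

We keep the conventions of \cite{HM}. A positive crossing minus a negative
crossing equals $z=s-s^{-1}$ times the smoothing, a positive curl contributes
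$v^{-1}$, and a trivial loop contributes $\delta=(v^{-1}-v)/z$. Put $q=s^2$ and
$\{k\}=s^k-s^{-k}$.

When $z=0$ crossings can be switched freely, so both meridian maps are just
multiplication by a trivial loop. From now on $z$ is invertible.

\subsection{Coefficients and generators}

Let $\La_1=\Z[v^{\pm1},s^{\pm1},z^{-1}]$, and let $\La$ be obtained from it by
inverting all $\{k\}$, $k\ge1$. For a commutative $\La_1$-algebra $R$ the skein
$\CC_R$ of the annulus is the polynomial algebra over $R$ on $A_m,A_m^*$,
$m\ge1$ \cite{Turaev}. Here $A_m$ is the closure of the braid
$\sigma_{m-1}\cdots\sigma_1$, and $*$ is the algebra involution given by turning
the annulus over. Give $A_m$ and $A_m^*$ degree $m$, write $\CC^+_R$ for the
subalgebra generated by the $A_m$, and set
\[A(t)=1+z\sum_{m\ge1}A_mt^m .\]
The meridian maps are defined over every $R$, and $\bar\ph(X)=\ph(X^*)^*$.

\subsection{Known relations over $\La$}

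Over $\La$ write $H(t)=\sum h_nt^n$, where $h_n$ is the closure of the single
row idempotent of the Hecke algebra $H_n$. Let $\CA$ be the commutative algebra
given by the skein of the annulus with one endpoint on each boundary circle. It
contains an invertible element $a$, the arc which winds once. Placing closed
curves under or over the identity arc gives homomorphisms $l,r:\CC_\La\to\CA$.
Joining the endpoints by an arc \emph{below} the annulus gives a linear map
$\cl:\CA\to\CC_\La$, the mirror image of the map $\diamond$ of \cite{HM}, with
\[\cl(1)=\delta,\qquad \cl(l(X))=\ph(X),\qquad \cl(Y\,r(X))=\cl(Y)X .\]

We need the following facts, from \cite[sections 3 and 4]{Murphy} and
\cite[section 1]{HM}.
\begin{gather}
A(t)=H(st)/H(s^{-1}t),\label{AH}\\
l(H(t))=\frac{1-s^{-1}at}{1-sat}\,r(H(t)),\qquad
l(H^*(t))=\frac{1-sa^{-1}t}{1-s^{-1}a^{-1}t}\,r(H^*(t)),\label{lr}\\
\ph(h_n)=\bigl(\delta+v^{-1}s^{-1}(q^n-1)\bigr)h_n,\qquad
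\ph(h_n^*)=\bigl(\delta+vs(q^{-n}-1)\bigr)h_n^*.\label{phih}
\end{gather}

\subsection{A formula for the meridian map}

\begin{definition}
Regard $a$ as an indeterminate, and put
$\rho(t)=(1-t)^2/\bigl((1-qt)(1-q^{-1}t)\bigr)$. Define an $R$-algebra
homomorphism $\theta:\CC_R\to\CC_R[a^{\pm1}]$ and a $\CC_R$-linear map
$L:\CC_R[a^{\pm1}]\to\CC_R$ by comparing coefficients of powers of $t$ in
\begin{gather}
\theta A(t)=\rho(at)A(t),\qquad \theta A^*(t)=\rho(a^{-1}t)^{-1}A^*(t),\notag\\
L\Bigl(\frac1{1-at}\Bigr)=\frac{v^{-1}A(t)-v}{z},\qquad
L\Bigl(\frac1{1-a^{-1}t}\Bigr)=\frac{v^{-1}-vA^*(t)^{-1}}{z}.\label{L}
\end{gather}
Both equations in (\ref{L}) give $L(1)=\delta$.
\end{definition}

\begin{lemma}\label{Ltheta}
For every $R$ we have $\ph=L\circ\theta$.
\end{lemma}
\begin{proof}
Both sides are defined over $\La_1$ and commute with extension of scalars.
Since $\CC_{\La_1}$ is free it embeds in $\CC_\La$, so we may take $R=\La$. Then
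(\ref{AH}) determines $H$ from $A$, and shows that
\begin{equation}\label{thetaH}
\theta H(t)=\frac{1-s^{-1}at}{1-sat}H(t),\qquad
\theta H^*(t)=\frac{1-sa^{-1}t}{1-s^{-1}a^{-1}t}H^*(t).
\end{equation}
By (\ref{lr}) the extension of $r$ to $\CC_\La[a^{\pm1}]\to\CA$ sends
$\theta(X)$ to $l(X)$. It therefore remains to show that $\cl(a^m)=L(a^m)$ for
all $m\in\Z$.

Apply $\cl$ to the equations (\ref{lr}) and divide by $H(t)$ and $H^*(t)$
respectively. With (\ref{AH}) and (\ref{phih}) this gives
\begin{align*}
\delta+v^{-1}s^{-1}(A(st)-1)
 &=q^{-1}\delta+(1-q^{-1})\,\cl\Bigl(\frac1{1-sat}\Bigr),\\
\delta+vs(A^*(s^{-1}t)^{-1}-1)
 &=q\delta+(1-q)\,\cl\Bigl(\frac1{1-s^{-1}a^{-1}t}\Bigr).
\end{align*}
These rearrange to (\ref{L}), with $\cl$ in place of $L$.
\end{proof}

\subsection{Basic elements at a root of unity}

Fix a field $\F$ of characteristic $\ell\ge0$, and $v,s\in\F^\times$ with
$q\ne1$. Write $\CC=\CC_\F$, and let $e$ be the multiplicative order of $q$.
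If $e$ is finite then it is invertible in $\F$, and for a power series $f$ we put
$Nf(t)=\prod_{j=0}^{e-1}f(q^jt)$.

\begin{lemma}\label{GH}
Let $e$ be finite. There are unique series $G(t)=1+\sum_{m\ge1}g_mt^m$ and
$H(t)=1+\sum_{n\ge1}h_nt^n$ over $\CC^+$ such that
\begin{equation}\label{AGH}
A(st)=G(t^e)\frac{H(qt)}{H(t)},\qquad NH=1.
\end{equation}
The elements $g_m,g_m^*$ are fixed by $\theta$, and $H,H^*$ satisfy
{\rm(\ref{thetaH})}.
\end{lemma}
\begin{proof}
For any commutative $\F$-algebra $R$, each element of the group $1+tR[[t]]$ has
a unique $e$th root in the group. The group is therefore the direct product of
the subgroup of series in $t^e$ and the subgroup $\ker N$. On $\ker N$ the map
$f\mapsto f(qt)/f(t)$ is a bijection, with inverse
$f\mapsto\prod_{j=0}^{e-1}f(q^jt)^{j/e}$. This gives existence and uniqueness of
the factorisation (\ref{AGH}), for any series in place of $A(st)$.

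The two rational factors in (\ref{thetaH}) lie in $\ker N$, and the bijection
takes them to $\rho(sat)$ and $\rho(sa^{-1}t)^{-1}$. The last sentence of the
lemma now follows from uniqueness, applied to $\theta A(st)$ and
$\theta A^*(st)$ over $R=\CC[a^{\pm1}]$.
\end{proof}

The construction shows that $g_m$ and $h_n$ are homogeneous, of degrees $em$
and $n$. By (\ref{AGH}) they generate $\CC^+$. When $e=\infty$ the field $\F$ is
a $\La$-algebra; we then take $G=1$ and keep the original series $H$.

\begin{notation}
Write $G(t)^{-1}=1+\sum_{m\ge1}\bar g_mt^m$, and set $h_0=1$ and $h_n=0$ for
$n<0$.
\end{notation}

\begin{corollary}\label{linear}
Both meridian maps commute with multiplication by every $g_m$ and $g_m^*$.
\end{corollary}
\begin{proof}
For $\ph$ combine lemmas \ref{Ltheta} and \ref{GH}. For $\bar\ph$ apply $*$.
\end{proof}

\section{Calculations with determinants}\label{sec2}

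\subsection{Notation}

Take $\alpha\in\Z^k$ and $\beta\in\Z^{k^*}$, and let $I=\{1-k^*,\ldots,k\}$.
Define $b\in\Z^I$ by $b_i=\alpha_i-i$ for $i\ge1$ and $b_i=-\beta_{1-i}-i$ for
$i\le0$.

\begin{definition}
The element $Q_{\alpha,\beta}\in\CC$ is the determinant of the $I\times I$
matrix whose $(i,j)$ entry is $h^*_{-b_i-j}$ for $i\le0$ and $h_{b_i+j}$ for
$i\ge1$.
\end{definition}

For partitions $\la,\mu$ this is the determinant of \cite{HM}, with the entries
now given by lemma \ref{GH}. Appending zero parts does not change it. Introduce
variables $u_i$, $i\in I$, and put
\[V=\det(u_i^{-j})_{i,j\in I}=\prod_iu_i^{-i}\prod_{i<j}(1-u_j/u_i),\qquad
\Pi=\prod_{i\le0}H^*(u_i^{-1})\prod_{i\ge1}H(u_i).\]
By linearity in the rows, $Q_{\alpha,\beta}$ is the coefficient of $u^b$ in
$V\Pi$. In terms of $x_i=u_i$ and $y_i=u_{1-i}^{-1}$, $i\ge 1$, it is the
coefficient of $x^\alpha y^\beta$ in
\begin{equation}\label{gen}
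\prod_{i,j}(1-x_iy_j)\prod_{i<j}\Bigl(1-\frac{x_j}{x_i}\Bigr)
\prod_{i<j}\Bigl(1-\frac{y_j}{y_i}\Bigr)\prod_iH(x_i)\prod_jH^*(y_j).
\end{equation}
Hence $\qlm^*=Q_{\mu,\la}$, and
\begin{equation}\label{triang}
\qlm=Q_{\la,\emptyset}\,Q_{\mu,\emptyset}^*+\text{terms of lower degree}.
\end{equation}

Let $S$ be the ring of symmetric functions over $\F$. For $\alpha\in\Z^k$ let
$s_\alpha\in S$ be the Jacobi--Trudi determinant, which is zero or a Schur
function up to sign. The linear map $s_\la\otimes s_\mu\mapsto\qlm$ sends
$s_\alpha\otimes s_\beta$ to $Q_{\alpha,\beta}$ for all $\alpha,\beta$, because
the same row permutations, repeated rows and zero rows occur on both sides.

Write $\ep_i$ for the $i$th unit vector. The eigenvalue found in \cite{HM} is
\begin{align}
s_{\la,\mu}&=\delta+z\Bigl(v^{-1}\sum_{x\in\la}q^{c(x)}
 -v\sum_{x\in\mu}q^{-c(x)}\Bigr)\notag\\
&=\frac{v^{-1}q^{-k}-vq^{k^*}}{z}+v^{-1}s\sum_{i=1}^kq^{\la_i-i}
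 +vs^{-1}\sum_{i=1}^{k^*}q^{i-\mu_i},\label{eig}
\end{align}
where $c(x)$ is the content of the cell $x$. The second form comes from summing
along rows.

\subsection{The action of the meridian maps}

\begin{theorem}\label{action}
For partitions $\la,\mu$ with $k,k^*$ parts we have
\begin{align*}
\ph(\qlm)=s_{\la,\mu}\qlm
&+v^{-1}s\sum_{m\ge1}\sum_{i=1}^{k}q^{\la_i-i}\,g_m\,Q_{\la-em\ep_i,\,\mu}\\
&+vs^{-1}\sum_{m\ge1}\sum_{i=1}^{k^*}q^{i-\mu_i}\,\bar g^*_m\,
 Q_{\la,\,\mu-em\ep_i}.
\end{align*}
The sums are omitted when $e=\infty$. The action of $\bar\ph$ is given by
$\bar\ph(\qlm)=\ph(Q_{\mu,\la})^*$.
\end{theorem}
\begin{proof}
By (\ref{thetaH}) we have $\theta(\Pi)=\Phi\,\Pi$, where
\[\Phi=q^{k^*}\prod_{i\in I}\frac{1-s^{-1}au_i}{1-sau_i}\]
is expanded in powers of $u_i$ for $i\ge1$ and of $u_i^{-1}$ for $i\le0$. Let
$T_i$ be the substitution $u_i\mapsto qu_i$. Then
\[\frac{T_iV}{V}=q^{k^*-1}\prod_{j\ne i}\frac{1-q^{-1}u_j/u_i}{1-u_j/u_i},\]
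so the partial fraction expansion of $\Phi$ in the variable $a$ reads
\begin{equation}\label{pf}
V\Phi=q^{-k}V+(q-1)\sum_{i\in I}\frac{T_iV}{1-sau_i}.
\end{equation}
Putting $a=0$ in this identity of rational functions gives
$(q-1)\sum T_iV=(q^{k^*}-q^{-k})V$.

For $i\le0$ the prescribed expansion of $1/(1-sau_i)$ is that of
$1-1/(1-(sau_i)^{-1})$. So (\ref{L}) gives
\[L\Bigl(\frac1{1-sau_i}\Bigr)=\frac{C_i-v}{z},\qquad
C_i=\begin{cases}v^{-1}A(su_i),&i\ge1,\\
vA^*(s^{-1}u_i^{-1})^{-1},&i\le0.\end{cases}\]
By (\ref{AGH}), $C_i\Pi$ equals $v^{-1}G(u_i^e)\,T_i\Pi$ in the first case and
$vG^*(u_i^{-e})^{-1}\,T_i\Pi$ in the second. Now $\ph(V\Pi)=L(V\Phi)\Pi$ by lemma
\ref{Ltheta}, and $(q-1)/z=s$. Applying $L$ to (\ref{pf}) we get
\begin{align*}
\ph(V\Pi)=\frac{v^{-1}q^{-k}-vq^{k^*}}{z}\,V\Pi
&+v^{-1}s\sum_{i\ge1}G(u_i^e)\,T_i(V\Pi)\\
&+vs\sum_{i\le0}G^*(u_i^{-e})^{-1}\,T_i(V\Pi).
\end{align*}
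Take the coefficient of $u^b$, where $b_i=\la_i-i$ and $b_{1-i}=i-\mu_i-1$ for
$i\ge1$. The constant terms of $G$ and $(G^*)^{-1}$ combine with the first term
to give (\ref{eig}). Their other terms give the two sums, since $q^e=1$.
\end{proof}

\begin{example}
Let $e=2$, so that $z=2s$. Then $h_2=A_1^2/2$ and $g_1=-z(A_2-sA_1^2)$. The
theorem gives $\ph(h_2)=\delta h_2-v^{-1}sg_1$, while $\ph(g_1)=\delta g_1$ by
corollary \ref{linear}. So there is already a Jordan block of size $2$ on two
strings.
\end{example}

\subsection{Cores and quotients}

From here on $e$ is finite. We recall the abacus description of cores and
quotients, as in \cite[I.1, example 8]{Macdonald}.

Represent $\la$ by beads at the integers $\la_i-i$, $i\ge1$. For $0\le j<e$ the
integers congruent to $j$ modulo $e$ form \emph{runner} $j$. Counting, for each
bead on runner $j$, the empty places below it on that runner gives the parts of
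a partition $\la^{(j)}$. Sliding all beads down their runners as far as possible
gives the \emph{core} $\ka$ of $\la$. The map
$\la\mapsto(\ka;\la^{(0)},\ldots,\la^{(e-1)})$ is a bijection, and
$|\la|=|\ka|+ew$, where $w=\sum_j|\la^{(j)}|$ is the \emph{weight} of $\la$.

Write $p_m\in S$ for the power sum. Write $f^\perp$ for the adjoint of
multiplication by $f$, with the Schur functions taken as orthonormal. A
superscript $(j)$ on a symmetric function places it in factor $j$ of
$S^{\otimes e}$. Let $S_\ka$ be the span of the $s_\la$ with core $\ka$, and put
$\eta(t)=\prod_i(1-x_it)^{-1}$ and $\eta_e(t)=\prod_i(1-x_i^et)^{-1}$ in $S[[t]]$.
The next lemma is a form of Littlewood's classical decomposition.

\begin{lemma}\label{abacus}
There are signs $\epsilon(\la)$, with $\epsilon(\ka)=1$, such that the linear
isomorphism
\[S_\ka\to S^{\otimes e},\qquad
\epsilon(\la)s_\la\mapsto s_{\la^{(0)}}\otimes\cdots\otimes s_{\la^{(e-1)}}\]
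carries
\begin{itemize}
\item[\rm(a)] the operator
$s_\la\mapsto\sum_{i:\,\la_i-i\equiv j}s_{\la-em\ep_i}$ to $(p_m^{(j)})^\perp$,
\item[\rm(b)] $p_{em}^\perp$ to $\sum_j(p_m^{(j)})^\perp$,
\item[\rm(c)] multiplication by $\eta_e(t)$ to multiplication by
$\prod_j\eta^{(j)}(t)$.
\end{itemize}
\end{lemma}
\begin{proof}
All the operators are defined over $\Z$, so we may work over $\mathbf Q$. Write
$s_\la$ as a determinant with a large number of rows, and sort the rows runner by
runner, keeping their order within each runner. The number of rows on each
runner is the same for $\la$ as for $\ka$. Let $\epsilon(\la)$ be the sign of the
sorting permutation for $\la$ times the one for $\ka$. Adding a further row
changes both signs equally.

The operator in (a) lowers each row on runner $j$ in turn by $m$ places on that
runner. The result vanishes, or is put back in order by permuting the rows on
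that runner, exactly as for $s_{\nu-m\ep_i}$ with $\nu=\la^{(j)}$. The
Murnaghan--Nakayama rule, in the form $p_m^\perp s_\nu=\sum_is_{\nu-m\ep_i}$, now
gives (a), and summing over $j$ gives (b). Taking adjoints shows that $p_{em}$
acts as $\sum_jp_m^{(j)}$. Then (c) follows from
$\eta_e(t)=\exp\sum_m p_{em}t^m/m$.
\end{proof}

\section{The Jordan form of the meridian maps}\label{sec3}

\subsection{Construction of the basis}

The relation $NH=1$ makes the elements $\qlm$ linearly dependent. We correct
this by using runner $0$ to record a monomial in the $g_m$.

\begin{definition}
For a partition $\nu$ put $g_\nu=g_{\nu_1}g_{\nu_2}\cdots$. Let $\la^\circ$ be
the partition obtained from $\la$ by sliding down the beads on runner $0$ only.
Set
\[B_{\la,\mu}=g_{\la^{(0)}}\;g^*_{\mu^{(0)}}\;Q_{\la^\circ,\mu^\circ}.\]
\end{definition}

\begin{theorem}\label{basis}
The elements $B_{\la,\mu}$, as $(\la,\mu)$ runs over all pairs of partitions,
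form a basis of $\CC$.
\end{theorem}
\begin{proof}
The homomorphism $\iota:S\to\CC^+$ with $\eta(t)\mapsto H(t)$ takes $s_\la$ to
$Q_{\la,\emptyset}$. Since $\eta_e(t^e)=N\eta(t)$, it kills the ideal generated by
the coefficients of $\eta_e-1$. In $S^{\otimes e}$, modulo the coefficients of
$\prod_j\eta^{(j)}-1$, the series $\eta^{(0)}$ can be expressed in terms of the
other $\eta^{(j)}$. So by lemma \ref{abacus}(c) the image of $\iota$ is spanned by
the $Q_{\la,\emptyset}$ with $\la^{(0)}=\emptyset$.

This image and the $g_m$ generate $\CC^+$, so the $B_{\la,\emptyset}$ span $\CC^+$.
Now $B_{\la,\emptyset}$ has degree $|\la|$, and the dimension of $\CC^+$ in degree
$n$ is the number of partitions of $n$. Hence they form a basis of $\CC^+$, and
the products $B_{\la,\emptyset}B^*_{\mu,\emptyset}$ form a basis of $\CC$. By
(\ref{triang}), $B_{\la,\mu}$ differs from this product by terms of lower degree.
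\end{proof}

\begin{notation}
Write $\CC(\ka,\ka';w,w')$ for the span of those $B_{\la,\mu}$ in which $\la,\mu$
have cores $\ka,\ka'$ and weights $w,w'$. Then $\CC$ is the direct sum of these
finite-dimensional spaces.

Let $S'$ be the tensor product of the factors $1,\ldots,e-1$ of $S^{\otimes e}$.
Let $W=\F[g_1,g_2,\ldots]\otimes S'$, graded by weight, where $g_m$ has weight $m$
and weight in $S'$ is the usual degree. Define operators on $W$ by
\begin{align*}
D&=\sum_{m\ge1}g_m\pi_m^\perp,&\pi_m&=\sum_{j=1}^{e-1}q^jp_m^{(j)},\\
\bar D&=\sum_{m\ge1}\bar g_m\bar\pi_m^\perp,&
 \bar\pi_m&=\sum_{j=1}^{e-1}q^{-j}p_m^{(j)}.
\end{align*}
They preserve each graded piece $W_w$ and are nilpotent on it.
\end{notation}

Identify $\CC(\ka,\ka';w,w')$ with $W_w\otimes W_{w'}$ by sending $B_{\la,\mu}$ to
$[\la]\otimes[\mu]$, where
$[\la]=\epsilon(\la^\circ)\,g_{\la^{(0)}}\otimes s_{\la^{(1)}}\otimes\cdots\otimes
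s_{\la^{(e-1)}}$.

\begin{corollary}\label{model}
Both meridian maps preserve $\CC(\ka,\ka';w,w')$, and act on it as
\begin{align*}
\ph&=s_{\ka,\ka'}+v^{-1}s\,(D\otimes1)+vs^{-1}\,(1\otimes\bar D),\\
\bar\ph&=s_{\ka',\ka}+vs^{-1}\,(\bar D\otimes1)+v^{-1}s\,(1\otimes D).
\end{align*}
\end{corollary}
\begin{proof}
By corollary \ref{linear} it is enough to apply theorem \ref{action} to
$Q_{\la^\circ,\mu^\circ}$. The scalar (\ref{eig}) depends only on the number of
beads on each runner, and so only on the cores. Group the remaining terms by
runner and use lemma \ref{abacus}(a). Runner $0$ carries the empty partition and
contributes nothing. The formula for $\bar\ph$ follows on applying $*$.
\end{proof}

\subsection{The Jordan blocks}

Write $J_c$ for a nilpotent Jordan block of size $c$. Jordan types of nilpotent
operators are added by direct sum, and multiplied by forming
$X\otimes1+1\otimes Y$, so that $J_1=1$. In characteristic $0$ the product is given
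by the Clebsch--Gordan rule
\[J_bJ_c=J_{b+c-1}+J_{b+c-3}+\cdots+J_{|b-c|+1}.\]
An algorithm for the product in positive characteristic is given in \cite{II}.

If $\ell>0$ let $d$ be the number of elements of the finite field $\F_\ell(q)$.
If $\ell=0$ put $d=\infty$, so that $d\nmid n$ for every $n\ge1$.

\begin{theorem}\label{jordan}
Define Jordan types $\CJ_w$ by
\[\sum_{w\ge0}\CJ_wt^w=\prod_{d\mid n}\frac1{(1-t^n)^{e}}\;
\prod_{d\nmid n}\frac{J_1+J_2t^n+J_3t^{2n}+\cdots}{(1-t^n)^{e-2}},\]
where $n$ runs over positive integers. On $\CC(\ka,\ka';w,w')$ each of
$\ph-s_{\ka,\ka'}$ and $\bar\ph-s_{\ka',\ka}$ is nilpotent, of Jordan type
$\CJ_w\CJ_{w'}$.
\end{theorem}

The number $d$ enters through the following lemma.

\begin{lemma}\label{free}
The elements $\pi_n$ with $d\nmid n$ are algebraically independent, and $S'$ is a
free graded module over the algebra which they generate. If $\ell>0$ then
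$\pi_{dn}=\pi_n^d$ for all $n$.
\end{lemma}
\begin{proof}
In characteristic $0$ the $p_m^{(j)}$ are free generators of $S'$, and $\pi_m$ can
replace $p_m^{(1)}$.

Suppose that $\ell>0$, and write $d=\ell^f$. Then $f$ is the order of $\ell$
modulo $e$, so $f\le e-1$. The complete symmetric functions are free generators
of $S$. By Newton's identities $p_m$ is $m$ times the $m$th of them, plus a
polynomial in the earlier ones. So the $p_m^{(j)}$ with $\ell\nmid m$ are part of
a set of homogeneous free generators of $S'$.

For $0\le i<f$ let $q_i\in\F_\ell(q)$ be the $\ell^i$th root of $q$. These are
the $f$ distinct conjugates of $q$. For each $m$ prime to $\ell$ the linear forms
\[\xi_{m,i}=\sum_{j=1}^{e-1}q_i^{\,j}p_m^{(j)},\qquad 0\le i<f,\]
are then independent, by Vandermonde's determinant. Hence the $\xi_{m,i}$ are
also part of a set of homogeneous free generators. Since $p_{\ell m}=p_m^\ell$ we
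have $\pi_{m\ell^i}=\xi_{m,i}^{\ell^i}$. The numbers $m\ell^i$ run once through the
$n$ with $d\nmid n$. Thus these $\pi_n$ are powers of distinct free generators,
which proves the first statement. The second follows from $q^d=q$.
\end{proof}

\begin{proof}[Proof of theorem \ref{jordan}]
The graded automorphism of $W$ which takes $g_m$ to $\bar g_m$ and exchanges the
factors $j$ and $e-j$ conjugates $D$ to $\bar D$. A nilpotent operator is
conjugate to any non-zero multiple of itself. By corollary \ref{model} it is then
enough to show that $D$ has type $\CJ_w$ on $W_w$.

Take the graded dual of the free module in lemma \ref{free}. This gives an
isomorphism of graded spaces
\[S'\cong E\otimes\bigotimes_{d\nmid n}\F[y_n],\]
with $y_n$ of weight $n$, in which $\pi_n^\perp$ acts on the factor $\F[y_n]$ alone.
It acts there as the operator $\tau_n$ with $\tau_n(y_n^c)=y_n^{c-1}$ for $c\ge1$
and $\tau_n(1)=0$. Also $\pi_{nd^i}^\perp$ acts as $\tau_n^{d^i}$. The space $E$ has
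Hilbert series
\begin{equation}\label{E}
\prod_{n\ge1}(1-t^n)^{1-e}\prod_{d\nmid n}(1-t^n).
\end{equation}
Consequently $W\cong E\otimes\bigotimes_{d\nmid n}M_n$, and $D$ is the sum of
operators $D_n$ acting on the separate factors, where
\[M_n=\F[y_n,g_n,g_{nd},g_{nd^2},\ldots],\qquad
D_n=\sum_{i\ge0}g_{nd^i}\,\tau_n^{d^i}.\]
Here and below only $i=0$ occurs in characteristic $0$.

Consider the part of $M_n$ of weight $nc$. Setting $y_n=1$ and $g_{nd^i}=x_i$
identifies it with the quotient of $\F[x_0,x_1,\ldots]$ by all monomials of degree
greater than $c$, where $\deg x_i=d^i$. The operator $D_n$ becomes multiplication
by $x_0+x_1+\cdots$. The substitution $x_0\mapsto x_0+x_1+\cdots$, fixing the other
variables, never lowers degree, and neither does its inverse. It is therefore an
automorphism of the quotient algebra, and $D_n$ is conjugate to multiplication by
$x_0$.

This operator has one block $J_{c-b+1}$ for each monomial in $x_1,x_2,\ldots$ of
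degree $b\le c$. The generating series for the type of $D_n$ is thus
\[(J_1+J_2t^n+J_3t^{2n}+\cdots)\prod_{i\ge1}(1-t^{nd^i})^{-1}.\]
Multiplying these series together, for $d\nmid n$, and then by (\ref{E}), gives the
stated product.
\end{proof}

\begin{example}
In every characteristic $\CJ_1=J_2+(e-2)J_1$. So for $q\ne1$ the meridian maps are
diagonalisable if and only if $q$ is not a root of unity. For $e=2$ we have
$\CJ_3=J_4+J_3+J_2+J_1$ in characteristic $0$, but $\CJ_3=J_4+J_3+3J_1$ in
characteristic $3$.
\end{example}

\begin{corollary}
In characteristic $0$ the number of Jordan blocks of size $c$ for either meridian
map on $\CC(\ka,\ka';w,w')$ is the coefficient of $x^ct^wu^{w'}$ in
$(x-x^{-1})\,\Xi(t)\,\Xi(u)$, where
\[\Xi(t)=\prod_{n\ge1}\frac1{(1-xt^n)(1-x^{-1}t^n)(1-t^n)^{e-2}}.\]
The largest block has size $w+w'+1$.
\end{corollary}
\begin{proof}
By the Clebsch--Gordan rule the assignment $J_c\mapsto(x^c-x^{-c})/(x-x^{-1})$
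respects products. It takes $\sum\CJ_wt^w$ to $\Xi(t)$.
\end{proof}

\begin{remark}
In characteristic $0$ all the eigenvectors can be listed. Fix $\ka,\ka'$ and sum
over $w,w'$, to get the polynomial algebra $W\otimes W$. For $m\ge1$ put
\[x_m=g_m\otimes1,\quad y_m=\frac{v}{ms^3}\,p_m^{(1)}\otimes1,\quad
x_{-m}=1\otimes\bar g_m,\quad y_{-m}=\frac{s^3}{mv}\,1\otimes p_m^{(1)}.\]
Complete these to a set of free generators by
$(p_m^{(j)}-q^{j-1}p_m^{(1)})\otimes1$ and $1\otimes(p_m^{(j)}-q^{1-j}p_m^{(1)})$,
$2\le j<e$. Since $p_m^\perp=m\,\partial/\partial p_m$, corollary \ref{model} says
that $\ph-s_{\ka,\ka'}=\sum_{m\ne0}x_m\,\partial/\partial y_m$. The kernel of such a
derivation is generated by the $x_m$, the minors $x_my_n-x_ny_m$ and the remaining
free generators \cite{DM}.
\end{remark}

\subsection{$(1,1)$-tangle invariants at roots of unity}

In this subsection $h_n$ and $\qlm$ denote the original elements of $\CC_\La$, and
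we study their poles. A framed knot $K$, drawn in the annulus as a closed
$(1,1)$-tangle, acts on every $\CC_R$ by decoration. By \cite[section 3]{HM} we have
$K(\qlm)=K_{\la,\mu}\qlm$, with $K_{\la,\mu}=K_{\mu,\la}$. Morton \cite{Integrality}
showed that $K_{\la,\mu}\in\Z[v^{\pm1},s^{\pm1}]$.

Write $P_K^0(v)\in\Z[v^{\pm2}]$ for the value at $z=0$ of the Homfly polynomial of
$K$, normalised to be $1$ on the unknot. Fix $s_0\in\mathbf C$ such that $s_0^2$ has
finite order $e\ge2$.

\begin{theorem}\label{knots}
Let $K$ have framing $0$, and let $\la,\mu$ have cores $\ka,\ka'$ and weights $w,w'$.
Then at $s=s_0$
\[K_{\la,\mu}=K_{\ka,\ka'}\;P_K^0(v^e)^{\,w+w'}.\]
\end{theorem}

Let $\CO$ be the local ring of $\mathbf C(v)[s]$ at $s=s_0$, with maximal ideal
$\mm$, and write $\equiv$ for congruence modulo $\mm$. The element $\{m\}$ generates
$\mm$ if $e\mid m$, and is a unit otherwise. We work over the field of fractions of
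$\CO$, and call an element of the skein \emph{regular} if it lies in $\CC_\CO$.

Identify $Q_{\la,\emptyset}$ with $s_\la$, and put $X_m=\{m\}p_m$. By (\ref{AH}),
$\log A(t)=\sum X_mt^m/m$. So $\CC_\CO$ is the polynomial algebra over $\CO$ on the
$X_m$ and $X_m^*$. The next two lemmas extend to the full skein the ingredients used
in \cite{KM2}. The second is an analogue of the transparency of Chebyshev
decorations in the Kauffman bracket skein, for which see \cite{Le}.

\begin{lemma}\label{pole}
The element $\{e\}^{w+w'}\qlm$ is regular, and is congruent to a non-zero rational
multiple of $X_e^w(X_e^*)^{w'}Q_{\ka,\ka'}\not\equiv0$.
\end{lemma}
\begin{proof}
By lemma \ref{abacus}(b) the operator $p_{em}^\perp=em\,\partial/\partial p_{em}$
lowers weight by $m$. Also $(p_e^\perp)^ws_\la$ is a non-zero multiple of $s_\ka$,
since $p_1^\perp$ removes cells with positive coefficients. So $s_\la$ is a non-zero
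rational multiple of $p_e^ws_\ka$, plus monomials in the power sums which have fewer
than $w$ factors of the form $p_{em}$. This proves the statement with $s_\la s_\mu^*$
and $s_\ka s_{\ka'}^*$ in place of $\qlm$ and $Q_{\ka,\ka'}$.

By (\ref{gen}) we have $\qlm=\Omega(s_\la s^*_\mu)$, where
\[\Omega=\exp\Bigl(-\sum_mm\frac{\partial^2}{\partial p_m\partial p_m^*}\Bigr)
=\exp\Bigl(-\sum_mm\{m\}^2\frac{\partial^2}{\partial X_m\partial X_m^*}\Bigr).\]
This is a linear automorphism of $\CC_\CO$, and modulo $\mm$ it commutes with
multiplication by $X_e$ and $X_e^*$.
\end{proof}

\begin{lemma}\label{transparent}
Decorate the components of a diagram in the annulus by regular elements, using $X_e$
or $X_e^*$ on one of them. Switching a crossing between this component and a different
one changes the result by an element of $\mm^2\CC_\CO$.
\end{lemma}
\begin{proof}
Taking logarithms in (\ref{lr}) gives
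\[l(X_e)-r(X_e)=\{e\}^2a^e,\qquad l(X_e^*)-r(X_e^*)=-\{e\}^2a^{-e}.\]
Expand the other decorations as $\CO$-linear combinations of diagrams, and pass their
strings through the chosen component one at a time. At each step apply one of these
relations in a tubular neighbourhood of that component.
\end{proof}

To evaluate $K_{(e),\emptyset}$ we need a calculation with two-row partitions. For
$0\le j\le e$ put
\[Q_j=s_{(2e-j,j)},\qquad \gamma_j=(-1)^js^{e^2-2ej+j(j-1)}.\]

\begin{lemma}\label{tworow}
If $Z=\sum_jt_jQ_j$ is regular then so is $\sum_j(\gamma_j-\gamma_j^{-1})t_jQ_j$.
\end{lemma}
\begin{proof}
Monomials in the $X_m$ have their Schur coefficients in $\CO$, so $t_j\in\CO$. The
Schur coefficients of $p_{em}^\perp Z=em\{em\}\,\partial Z/\partial X_{em}$ lie in
$\mm$. The Murnaghan--Nakayama rule gives
\[p_e^\perp Z=(t_0+t_e)s_{(e)}+\sum_{1\le j\le e/2}(t_j-t_{e+1-j})s_{(e-j,j)},
\qquad p_{2e}^\perp Z=t_0-t_1 .\]
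Hence $t_j\equiv t_{e+1-j}$ for $1\le j\le e$. Moreover
$t_0\equiv t_1\equiv t_e\equiv-t_0$, so $t_0,t_1,t_e\in\mm$.

Put $t_j'=(\gamma_j-\gamma_j^{-1})t_j$. For $j=0,1,e$ we have $\gamma_j^2\equiv1$, so
$t'_j\in\mm^2$. Then $t_j'Q_j$ is regular by lemma \ref{pole}.

Let $2\le j\le e-1$. We have $\gamma_{e+1-j}/\gamma_j=(-s^{-e})^{e+1-2j}\equiv1$,
because the exponent is even when $e$ is odd, while $s_0^e=-1$ when $e$ is even. So
$t_j'\equiv t'_{e+1-j}$. The displayed formulae hold for arbitrary coefficients. They
show that $(p_e^\perp)^2Q_j=0$, so that $Q_j$ has at most a simple pole. They also show
that $Q_j+Q_{e+1-j}$ involves neither $p_e$ nor $p_{2e}$, and so is regular. Therefore
$t_j'Q_j+t'_{e+1-j}Q_{e+1-j}$ is regular. Sum over $j$ and divide by $2$.
\end{proof}

\begin{proof}[Proof of theorem \ref{knots}]
The map $K$ preserves $\CC_\CO$. For regular $Y$ the element $K(X_eY)$ is given by two
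parallel copies of $K$, decorated by $X_e$ and $Y$. By lemma \ref{transparent} we can
lift the first copy above the second, modulo $\mm$. Since $X_e\equiv e\{e\}h_e$ we get
\[K(X_eY)\equiv K(X_e)K(Y)\equiv K_{(e),\emptyset}\,X_e\,K(Y).\]
The same holds for $X_e^*$. Lemma \ref{pole} now gives
$K_{\la,\mu}\equiv K_{\ka,\ka'}\,K_{(e),\emptyset}^{\,w+w'}$.

It remains to find $K_{(e),\emptyset}$ at $s_0$. For a knot diagram $K$ write $\chi(K)$
for this invariant with the blackboard framing. Let $K_+$ and $K_-$ be knot diagrams
which differ in the sign of one crossing, and let $K_1,K_2$ be the components of the
smoothing. Then $K_\pm$ is the closure of $\sigma_1^{\pm1}U$, for a $2$-tangle $U$ whose
arcs each join an input to the corresponding output.

Replace each string by $e$ parallel strings carrying the single row idempotent. This
gives elements of $(h_e\otimes h_e)H_{2e}(h_e\otimes h_e)$. As $h_e^2=\sum_jQ_j$, this
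algebra has a basis of orthogonal idempotents $E_j$ with closures $Q_j$. The crossing
$\sigma_1$ becomes $\sum\gamma_jE_j$. Indeed the squares of its eigenvalues are determined
by the framing factors $v^{-|\nu|}\prod_{x\in\nu}q^{c(x)}$ of \cite{AM}. Their signs are
found at $s=1$, where $Q_j$ lies in the symmetric square of $h_e$ exactly when $j$ is
even. Write $\sum U_jE_j$ for the element given by $U$.

We have $h_e=X_e/(e\{e\})+Y$ with $Y$ regular. Expand both decorations on the closure of
$U$ in this way. By lemma \ref{transparent}, lifting one component above the other
changes each of the four terms by a regular element. Hence
\[\sum_jU_jQ_j-\chi(K_1)\chi(K_2)h_e^2=\sum_j\bigl(U_j-\chi(K_1)\chi(K_2)\bigr)Q_j\]
is regular. Apply lemma \ref{tworow}, and then the framed Homfly evaluation
$\langle\ \rangle$ in the plane, which maps $\CC_\CO$ to $\CO$. With
$\omega=v^{-e}s^{e(e-1)}$, the framing factor of $h_e$, the result is
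\[\Bigl(\chi(K_+)-\chi(K_-)-(\omega-\omega^{-1})\chi(K_1)\chi(K_2)\Bigr)
\langle h_e\rangle\in\CO .\]
Now $\langle h_e\rangle=\prod_{i=1}^e(v^{-1}s^{i-1}-vs^{1-i})/\{i\}$, as recalled in
\cite{HM}, and this has a pole at $s_0$. So
\begin{equation}\label{skein}
\chi(K_+)-\chi(K_-)\equiv(\omega-\omega^{-1})\chi(K_1)\chi(K_2).
\end{equation}

Lickorish and Millett's formula for the lowest coefficient of the Homfly polynomial of a
link \cite{LM} gives
\[v^{-1}P^0_{K_+}-vP^0_{K_-}=(v^{-1}-v)\,v^{2\,\mathrm{lk}(K_1,K_2)}P^0_{K_1}P^0_{K_2}.\]
This says that $\omega^{\mathrm{wr}(K)}P^0_K(\omega^{-1})$ also satisfies (\ref{skein}),
where $\mathrm{wr}$ is the writhe. It agrees with $\chi(K)$ on diagrams of the unknot.
Any diagram can be unknotted by switching crossings, and $K_1,K_2$ have fewer crossings
than $K_\pm$. By induction on the number of crossings,
$\chi(K)\equiv\omega^{\mathrm{wr}(K)}P^0_K(\omega^{-1})$ for every diagram. Finally
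$\omega^{-1}\equiv\pm v^e$ and $P_K^0$ is even, so with framing $0$ we have
$K_{(e),\emptyset}\equiv P^0_K(v^e)$.
\end{proof}

\begin{example}
If $\la$ and $\mu$ both have empty core then $K_{\la,\mu}=P_K^0(v^e)^{(|\la|+|\mu|)/e}$
at $s=s_0$. For the figure-eight knot this is
$(v^{2e}-1+v^{-2e})^{(|\la|+|\mu|)/e}$. The case where $\la$ is a hook with $e$ cells and
$\mu=\emptyset$ is the second conjecture of \cite{KM1}.
\end{example}

\end{document}
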